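\documentclass[letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{A quasipolynomial saving for triangles in graphs\\ without bipartite suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,T,H)$ denote the largest number of copies of $T$ that an $H$-free graph on $n$ vertices can have. Mubayi and Mukherjee deduced from the triangle removal lemma that $\ex(n,K_3,K_{1,a,b})=o(n^{3-1/a})$, and for $2\le a\le b$ Calbet and Goenka saved a factor of $(\log n)^{1-1/a}$ over $n^{3-1/a}$. For all $2\le a\le b$ we save a factor of $\exp(c(\log n)^{1/3})$, which exceeds every power of $\log n$. The same bound holds for the suspension of any bipartite graph whose degrees on one side are at most $a$. We also obtain this saving in the theorem of Balogh, Jiang and Luo on $r$-cliques in graphs without a given complete $r$-partite graph, provided that at least two of its parts are not singletons. In place of the removal lemma, we use a version of the Kelley--Meka density increment in which one vertex class is never shrunk.
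\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and logarithms are natural. A graph is $H$-free if none of its subgraphs, induced or not, is isomorphic to $H$. The generalized Tur\'an number $\ex(n,T,H)$ is the maximum, over all $H$-free graphs on $n$ vertices, of the number of copies of $T$. We write $\ex(n,H)$ for $\ex(n,K_2,H)$.

Alon and Shikhelman~\cite{AS} found the asymptotics of $\ex(n,K_3,H)$ for $\chi(H)\ge4$. For $\chi(H)=3$ even the order of magnitude is usually unknown. Mubayi and Mukherjee~\cite{MM} studied the suspension $\widehat H=K_1\vee H$ of a bipartite graph $H$. A graph is $\widehat H$-free exactly when all its neighborhoods are $H$-free, and so
\begin{equation}\label{eq:trivial}
\ex(n,K_3,\widehat H)\le \frac n3\cdot\ex(n,H).
\end{equation}
For $H=K_{a,b}$ with $a\le b$, the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST} turns this into $\ex(n,K_3,K_{1,a,b})=O(n^{3-1/a})$. Theorem~1.1 of~\cite{MM} improves the bound to $o(n^{3-1/a})$. Its proof uses the triangle removal lemma~\cite{RS}, and with the estimate of Fox~\cite{Fox} it saves a factor of $\exp(\Omega(\log^*n))$. For $a\ge 2$, Calbet and Goenka~\cite{CG} gave an elementary proof of
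\begin{equation}\label{eq:CG}
\ex(n,K_3,K_{1,a,b})=O\left(\frac{n^{3-1/a}}{(\log n)^{1-1/a}}\right),
\end{equation}
which is, to our knowledge, the best previous bound. Our first result replaces the logarithmic factor by one that grows faster than any power of $\log n$.

\begin{thm}\label{thm:k1ab}
For fixed $2\le a\le b$ there is $c>0$ such that, for all sufficiently large $n$,
\[
\ex(n,K_3,K_{1,a,b})\le n^{3-\frac1a}\exp\left(-c(\log n)^{1/3}\right).
\]
\end{thm}

The case $a=b=2$ is singled out as an open problem in~\cite{MM}. Goenka~\cite{Goe}, with a proof that he attributes to GPT~6.2 Astra, recently gave a superquadratic lower bound in this case. Together with Theorem~\ref{thm:k1ab}, it yields
\[
n^{2.0002}\le\ex(n,K_3,K_{1,2,2})\le n^{5/2}\exp\left(-c(\log n)^{1/3}\right)
\]
for large $n$.

\medskip
Theorem~\ref{thm:k1ab} is a special case of a result on a wider class of suspensions. F\"uredi~\cite{Fur} proved that $\ex(n,H)=O(n^{2-1/a})$ whenever $H$ is bipartite with all degrees on one side at most $a$; see also Alon, Krivelevich and Sudakov~\cite{AKS}. For such $H$ and $a\ge2$, a theorem of Methuku~\cite[Theorem~6.1]{MM} gives $\ex(n,K_3,\widehat H)=o(n^{3-1/a})$.

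\begin{thm}\label{thm:susp}
Let $a\ge2$, and let $H$ be a bipartite graph in which every vertex of one part has degree at most $a$. There is $c>0$ such that, for all sufficiently large $n$,
\[
\ex(n,K_3,\widehat H)\le n^{3-\frac1a}\exp\left(-c(\log n)^{1/3}\right).
\]
\end{thm}

Our last result concerns larger cliques. Balogh, Jiang and Luo~\cite{BJL} used the graph removal lemma to show that $\ex(n,K_r,K_{a_1,\ldots,a_r})=o(n^{r-1/(a_1\cdots a_{r-1})})$ for $r\ge3$ and $a_1\le\cdots\le a_r$.

\begin{thm}\label{thm:cliques}
Let $r\ge3$ and $1\le a_1\le\cdots\le a_r$, with $a_{r-1}\ge2$. There is $c>0$ such that, for all sufficiently large $n$,
\[
\ex(n,K_r,K_{a_1,\ldots,a_r})\le n^{r-\frac1{a_1\cdots a_{r-1}}}\exp\left(-c(\log n)^{1/3}\right).
\]
\end{thm}

For example, a large $n$-vertex graph with no octahedron $K_{2,2,2}$ has at most $n^{11/4}\exp(-c(\log n)^{1/3})$ triangles.

\medskip
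We outline the proof for $K_{1,2,2}$. For vertex sets $X$ and $Y$, let $h(z)$ be the proportion of pairs in $X\times Y$ that form a triangle with $z$. The forbidden subgraph forces $\sum_zh(z)^2=O(1)$, even when $X$ and $Y$ have polynomially small density. We shrink $X$ or $Y$ for as long as this increases $\sum_z h(z)^2$ by a constant factor. Once the process stops, we give each vertex $z$ weight proportional to $h(z)^2$. After a cleaning step, all but a very small proportion of the pairs in $X\times Y$ have a common neighborhood of substantial weight. The exceptional pairs are too few to contain most of the edges between $X$ and $Y$, and this produces too many triangles.

The counting step comes from the sifting and unbalancing arguments of Kelley and Meka~\cite{KM}, in the form developed for bipartite graphs by Kelley, Lovett and Meka~\cite{KLM}. Related counting lemmas for other patterns are due to Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}, and Kelley and Lyu~\cite{KL} used these methods to study the set of triangles of a tripartite graph. The proof of (\ref{eq:CG}) in~\cite{CG} already exploits the fact that one side in the K\H ov\'ari--S\'os--Tur\'an theorem can be cut into polynomially many pieces at no cost. The new ingredient here is the increment on a moment of $h$, with the matching choice of weights. It allows us to leave the third vertex class intact. This matters because the K\H ov\'ari--S\'os--Tur\'an bound on the triangle density deteriorates when all three classes shrink.

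Section 2 contains the analytic tools, with proofs. In Section 3 we bound the number of cliques in any graph that satisfies two moment inequalities. We verify these inequalities to prove Theorems~\ref{thm:k1ab} and~\ref{thm:susp} in Section 4, and Theorem~\ref{thm:cliques} in Section 5. Section 6 discusses what remains open.

\section{Preliminaries}

All probability spaces are finite, and products carry the product measure. For a real function $f$ on a probability space and $p\ge1$, put $\|f\|_p=(\E|f|^p)^{1/p}$. Recall that $\|f\|_p$ is nondecreasing in $p$. We start with the standard convexity estimate behind the theorem of Erd\H os~\cite{Erd} on complete partite hypergraphs.

\begin{lemma}\label{lem:convexity}
Let $X_1,\ldots,X_d$ be probability spaces, let $T:X_1\times\cdots\times X_d\to[0,\infty)$, and let $a_1,\ldots,a_d$ be positive integers. Choose $x_{i,j}\in X_i$ independently for $i\in[d]$ and $j\in[a_i]$. Then
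\[
\E\prod_{j_1\in[a_1],\ldots,j_d\in[a_d]}T(x_{1,j_1},\ldots,x_{d,j_d})\ge
\Big(\E_{x_1}\big(\E_{x_2,\ldots,x_d}T(x_1,\ldots,x_d)\big)^{a_2\cdots a_d}\Big)^{a_1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:convexity}]
Fix $i$ and group the factors according to $j_i$. Conditional on the variables outside $X_i$, the $a_i$ groups are independent and identically distributed. By Jensen's inequality, the expectation is at least the $a_i$th power of the same expectation with $a_i$ replaced by $1$. Apply this first with $i=1$, and then, conditional on $x_{1,1}$, with $i=2,\ldots,d$.
\end{proof}

The next definition is a one-sided variant of the spreadness condition in~\cite{KLM}. Only the space $X$ is tested against small sets, while on $Z$ we control a single norm.

\begin{defn}[Spread functions]\label{def:spread}
Let $m\ge2$, $M\ge3$ and $k\ge1$ be integers, let $L\ge1$, and let $X,Z$ be probability spaces. A function $g:X\times Z\to[0,L]$ is \emph{$(m,M,k,L)$-spread} if $\E_z\,g(x,z)=1$ for every $x\in X$, and
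\[
\big\|\E_x\,w(x)g(x,\cdot)\big\|_m\le e^{1/M}\,\E w
\]
for every $w:X\to[0,1]$ with $\E w\ge M^{-1}L^{-Mk}$.
\end{defn}

The following lemma adapts the sifting and unbalancing arguments of~\cite{KM,KLM} to this definition.

\begin{lemma}\label{lem:sifting}
Let $g$ be $(m,M,k,L)$-spread, and for $\ell\ge0$ define $U_\ell:Z^\ell\to\mathbb R$ by
\[
U_\ell(z_1,\ldots,z_\ell)=\E_x\prod_{j=1}^\ell\big(g(x,z_j)-1\big).
\]
Then $\|U_k\|_m\le3^k$ and $\|U_k\|_2\le(e^2/\sqrt M)^k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sifting}]
Put $\sigma_0=M^{-1}L^{-Mk}$. A function $w:X\to[0,1]$ of mean less than $\sigma_0$ lies below some $w':X\to[0,1]$ of mean $\sigma_0$. As $g\ge0$, it follows that
\begin{equation}\label{eq:allw}
\big\|\E_x\,w(x)g(x,\cdot)\big\|_m\le e^{1/M}(\E w+\sigma_0)\qquad\text{for every }w:X\to[0,1].
\end{equation}

Let $F_\ell(z_1,\ldots,z_\ell)=\E_x\prod_{j=1}^\ell g(x,z_j)$. Then $F_0=1$ and $\|F_\ell\|_m\ge\E F_\ell=1$. Fix $\ell<Mk$ and $z_1,\ldots,z_\ell\in Z$. Applying (\ref{eq:allw}) to $w(x)=L^{-\ell}\prod_{j=1}^\ell g(x,z_j)$, and using $L^\ell\sigma_0\le1/M$, we get
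\[
\|F_{\ell+1}(z_1,\ldots,z_\ell,\cdot)\|_m\le e^{1/M}\left(F_\ell(z_1,\ldots,z_\ell)+\frac1M\right).
\]
Taking the $m$-norm over $z_1,\ldots,z_\ell$ gives $\|F_{\ell+1}\|_m\le e^{1/M}(\|F_\ell\|_m+1/M)\le e^{2/M}\|F_\ell\|_m$. Hence
\begin{equation}\label{eq:F}
\|F_\ell\|_m\le e^{2\ell/M}\qquad\text{for }0\le\ell\le Mk.
\end{equation}

Write $z_J=(z_j)_{j\in J}$. Expanding the product, we have $U_k=\sum_{J\subseteq[k]}(-1)^{k-|J|}F_{|J|}(z_J)$. So (\ref{eq:F}) gives $\|U_k\|_m\le(1+e^{2/M})^k\le3^k$.

In the same way, $F_{Mk}=\sum_{J\subseteq[Mk]}U_{|J|}(z_J)$. Since $\E_z\,g(x,z)=1$, the function $U_{|J|}(z_J)$ has mean zero in each variable $z_j$ with $j\in J$. The summands are therefore pairwise orthogonal. Keeping those with $|J|=k$, we obtain
\[
M^k\|U_k\|_2^2\le\binom{Mk}{k}\|U_k\|_2^2\le\|F_{Mk}\|_2^2\le\|F_{Mk}\|_m^2\le e^{4k}.\qedhere
\]
\end{proof}

We now deduce the counting lemma. Only the case $d=2$ is needed for triangles.

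\begin{lemma}\label{lem:counting}
Let $d,m\ge2$ be integers such that $d=2$ or $m>d$. There is an integer $M=M(d,m)\ge3$ with the following property. Suppose $k$ is even and $g_i:X_i\times Z\to[0,L]$ is $(m,M,k,L)$-spread for each $i\in[d]$. If $x_i\in X_i$ are chosen independently, then with probability at least $1-2^{-k}$,
\[
\E_z\prod_{i=1}^dg_i(x_i,z)\ge\frac12.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:counting}]
By the assumption on $d$ and $m$, there is $\theta\in(0,1]$ with $\frac1d=\frac\theta2+\frac{1-\theta}m$. Choose $M$ so that $3(e^2/\sqrt M)^\theta\le2^{-d-2}$. Let $U^{(i)}$ be the function $U_k$ associated with $g_i$. H\"older's inequality and Lemma~\ref{lem:sifting} give
\[
\|U^{(i)}\|_d\le\|U^{(i)}\|_2^\theta\,\|U^{(i)}\|_m^{1-\theta}\le2^{-(d+2)k}.
\]
For nonempty $I\subseteq[d]$, let $S_I(x_1,\ldots,x_d)=\E_z\prod_{i\in I}(g_i(x_i,z)-1)$. Since $k$ is even and the $x_i$ are independent,
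\[
\|S_I\|_k^k=\E_{z_1,\ldots,z_k}\prod_{i\in I}U^{(i)}(z_1,\ldots,z_k)\le\prod_{i\in I}\|U^{(i)}\|_{|I|}\le\prod_{i\in I}\|U^{(i)}\|_{d}\le2^{-(d+2)k}.
\]
Thus $S=\sum_{I\ne\varnothing}S_I$ satisfies $\|S\|_k\le1/4$. By Markov's inequality, $|S|>1/2$ with probability at most $2^{-k}$. The lemma follows, as $\E_z\prod_ig_i(x_i,z)=1+S$.
\end{proof}

\section{Graphs with bounded moments}

In this section we prove Proposition~\ref{prop:main}, from which all three theorems follow. Fix integers $d,m\ge2$, and let $G$ be a graph on a vertex set $V$ of size $n$. We write $N(v)$ for the neighborhood of $v$ in $G$.

Let $\mu=(\mu_1,\ldots,\mu_d)$ be a tuple of probability distributions on $V$. Its \emph{width} is $n\cdot\max_{i,v}\mu_i(v)$, and $\mu$ is \emph{admissible} if its width is at most $n^{1/(4dm)}$. Choose $x_i\sim\mu_i$ independently, and for $v,z\in V$ and $i\in[d]$ define
\begin{align*}
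\beta_\mu&=\Pr(x_1,\ldots,x_d\text{ form a }K_d),\\
h_\mu(z)&=\Pr(x_1,\ldots,x_d,z\text{ form a }K_{d+1}),\\
u_{\mu,i}(v,z)&=\Pr(x_1,\ldots,x_{i-1},v,x_{i+1},\ldots,x_d,z\text{ form a }K_{d+1}).
\end{align*}
Note that $h_\mu(z)=\E_{v\sim\mu_i}u_{\mu,i}(v,z)$, and that $u_{\mu,i}(v,z)=0$ unless $vz$ is an edge.

\begin{defn}[Bounded graphs]
The graph $G$ is \emph{$(d,m,C)$-bounded} if every admissible $\mu$ satisfies
\begin{align}
\sum_{z\in V}h_\mu(z)^m&\le C\left(\beta_\mu+n^{-\frac1{2m}}\right),\label{eq:B1}\\
\sum_{z\in V}h_\mu(z)^{m-2}\,\E_{v\sim\mu_i}\big[u_{\mu,i}(v,z)^2\big]&\le C\qquad\text{for every }i\in[d].\label{eq:B2}
\end{align}
Terms with $h_\mu(z)=0$ are zero in both sums.
\end{defn}

\begin{prop}\label{prop:main}
Let $d,m\ge2$ be integers such that $d=2$ or $m>d$, and let $C\ge1$. There is $c>0$ such that, for all sufficiently large $n$, every $(d,m,C)$-bounded graph on $n$ vertices contains at most
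\[
n^{d+1-\frac1m}\exp\left(-c(\log n)^{1/3}\right)
\]
copies of $K_{d+1}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $Q=\exp(c(\log n)^{1/3})$, with $c$ to be chosen shortly. Take $M=M(d,m)$ from Lemma~\ref{lem:counting}, let $k$ be the least even integer with $2^k\ge4C(2Q)^m$, and set
\[
\delta=\frac1{4M},\qquad\eta=\frac{\delta}{20d},\qquad L=\frac{CQ^m}{\eta},\qquad
\sigma=\frac{(2L)^{-Mk}}{2M},\qquad R=\left\lceil\frac{\log(2CQ)}{\eta}\right\rceil.
\]
Observe that $\sigma L\le1/L\le\eta$. For $Q\ge2$, each of $k$, $\log L$ and $R$ is $O(\log Q)$. Hence $\log(2\sigma^{-R})\le C_1(\log Q)^3$ for some $C_1$ depending only on $d$, $m$ and $C$. We choose $c=(4dmC_1)^{-1/3}$, so that for large $n$,
\begin{equation}\label{eq:budget}
2\sigma^{-R}\le n^{\frac1{4dm}}.
\end{equation}
We shall use repeatedly that $Q=n^{o(1)}$. Assume for a contradiction that $G$ is $(d,m,C)$-bounded and has more than $n^{d+1-1/m}/Q$ copies of $K_{d+1}$.

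\medskip
\noindent{\bf Step 1:} Setting aside the vertices that lie in many cliques.

Let $\mu^0$ be the tuple of uniform distributions, and let $h_0=h_{\mu^0}$. Each copy of $K_{d+1}$ contributes $(d+1)!/n^d$ to $\sum_zh_0(z)$, so this sum is at least $2n^{1-1/m}/Q$. Let
\[
Z_0=\{z\in V:h_0(z)\le n^{-\frac1{2m}}\}.
\]
By (\ref{eq:B1}),
\[
\sum_{z\notin Z_0}h_0(z)\le n^{\frac{m-1}{2m}}\sum_{z\in V}h_0(z)^m\le2Cn^{\frac{m-1}{2m}}\le\frac{n^{1-1/m}}Q.
\]
Therefore $\sum_{z\in Z_0}h_0(z)\ge n^{1-1/m}/Q$. For any tuple $\mu$, define
\[
\Phi(\mu)=\Big(\sum_{z\in Z_0}h_\mu(z)^m\Big)^{1/m}.
\]
H\"older's inequality gives $\Phi(\mu^0)\ge1/Q$. If $\mu$ is admissible, then $\Phi(\mu)\le2C$ by (\ref{eq:B1}), and the bound on the width gives
\begin{equation}\label{eq:small}
h_\mu(z)\le n^{\frac1{4m}}h_0(z)\le n^{-\frac1{4m}}\qquad\text{for every }z\in Z_0.
\end{equation}

\medskip
\noindent{\bf Step 2:} The increment.

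Given $\mu$, an index $i$, and $w:V\to[0,1]$ with $\E_{\mu_i}w\ge\sigma$, let $\mu^{i,w}$ be the tuple obtained by replacing $\mu_i$ with $w\mu_i/\E_{\mu_i}w$. This multiplies the width by at most $1/\sigma$. Start from $\mu^0$, and replace the current tuple $\mu$ by $\mu^{i,w}$ as long as there is such a pair $(i,w)$ with $\Phi(\mu^{i,w})>e^\eta\Phi(\mu)$.

If we could make $R$ replacements, the resulting tuple would be admissible by (\ref{eq:budget}), and would have $\Phi>e^{\eta R}/Q\ge2C$. This is impossible. So the process ends at a tuple $\mu$ of width at most $\sigma^{-R}$, with $\Phi(\mu)\ge1/Q$. We fix this $\mu$ and write $h=h_\mu$.

Give the set $Z=\{z\in Z_0:h(z)>0\}$ the probability distribution
\[
\pi(z)=\frac{h(z)^m}{\Phi(\mu)^m}.
\]
In the rest of the proof, all expectations over $z$ and all norms refer to $\pi$. For $v\in V$ and $z\in Z$, let $f_i(v,z)=u_{\mu,i}(v,z)/h(z)$, so that $\E_{v\sim\mu_i}f_i(v,z)=1$. For $z\in Z$ we have
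\[
h_{\mu^{i,w}}(z)=h(z)\cdot\frac{\E_{v\sim\mu_i}w(v)f_i(v,z)}{\E_{\mu_i}w}.
\]
Since no further replacement is possible, every $i\in[d]$ and every $w:V\to[0,1]$ with $\E_{\mu_i}w\ge\sigma$ satisfy
\begin{equation}\label{eq:stop}
\big\|\E_{v\sim\mu_i}w(v)f_i(v,\cdot)\big\|_m\le\frac{\Phi(\mu^{i,w})}{\Phi(\mu)}\,\E_{\mu_i}w\le e^\eta\,\E_{\mu_i}w.
\end{equation}

\medskip
\noindent{\bf Step 3:} Cleaning.

To apply Lemma~\ref{lem:counting}, we need bounded functions whose rows have mean one. By (\ref{eq:B2}), we have $\E_z\E_{v\sim\mu_i}[f_i(v,z)^2]\le C/\Phi(\mu)^m\le CQ^m$. Let $f_i'=\min(f_i,L)$. As $0\le f_i-f_i'\le f_i^2/L$,
\begin{equation}\label{eq:trunc}
\E_z\E_{v\sim\mu_i}\big[f_i(v,z)-f_i'(v,z)\big]\le\eta.
\end{equation}
Define
\[
\rho_i(v)=\E_zf_i'(v,z),\qquad X_i=\{v\in V:\rho_i(v)\ge1-\delta\},\qquad W_i=\{v\in V:\rho_i(v)>e^\eta\}.
\]
We have $\mu_i(W_i)<\sigma$, since otherwise the indicator function of $W_i$ would violate (\ref{eq:stop}), even with the $1$-norm on the left. Moreover, $\rho_i\le e^\eta-\delta\mathbf 1_{V\setminus X_i}+L\mathbf 1_{W_i}$ at every vertex. Together with (\ref{eq:trunc}) and $e^\eta\le1+2\eta$, this gives
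\[
1-\eta\le\E_{\mu_i}\rho_i\le e^\eta-\delta\mu_i(V\setminus X_i)+\sigma L\le1+3\eta-\delta\mu_i(V\setminus X_i).
\]
Consequently,
\begin{equation}\label{eq:bad}
\mu_i(V\setminus X_i)\le\frac{4\eta}\delta=\frac1{5d}.
\end{equation}
Let $\nu_i$ be $\mu_i$ conditioned on $X_i$. The tuple $\nu=(\nu_1,\ldots,\nu_d)$ has width at most $2\sigma^{-R}$, so it is admissible by (\ref{eq:budget}).

We check that many copies of $K_d$ survive. By the union bound, for $z\in Z$,
\[
\frac{h_\nu(z)}{h(z)}\ge1-\sum_{i=1}^d\sum_{v\notin X_i}\mu_i(v)f_i(v,z).
\]
Average over $z$, and use (\ref{eq:trunc}), (\ref{eq:bad}) and the fact that $\rho_i<1$ outside $X_i$. This yields
\[
\frac{\Phi(\nu)}{\Phi(\mu)}\ge\Big\|\frac{h_\nu}h\Big\|_m\ge\E_z\frac{h_\nu(z)}{h(z)}\ge1-d\left(\frac1{5d}+\eta\right)\ge\frac12.
\]
Hence $\Phi(\nu)\ge1/(2Q)$. Applying (\ref{eq:B1}) to $\nu$, we obtain for large $n$
\begin{equation}\label{eq:beta}
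\beta_\nu\ge\frac1{C(2Q)^m}-n^{-\frac1{2m}}\ge\frac1{2C(2Q)^m}\ge2\cdot2^{-k}.
\end{equation}

\medskip
\noindent{\bf Step 4:} Counting cliques.

Give $X_i$ the distribution $\nu_i$, and define $g_i:X_i\times Z\to[0,2L]$ by $g_i(v,z)=f_i'(v,z)/\rho_i(v)$. Then $\E_z\,g_i(v,z)=1$ for every $v\in X_i$. Suppose that $w:X_i\to[0,1]$ has $\E_{\nu_i}w\ge M^{-1}(2L)^{-Mk}=2\sigma$. Extended by zero to $V$, it has $\E_{\mu_i}w\ge\sigma$. Since $0\le g_i\le f_i/(1-\delta)$, dividing (\ref{eq:stop}) by $\mu_i(X_i)$ gives
\[
\big\|\E_{v\sim\nu_i}w(v)g_i(v,\cdot)\big\|_m\le\frac{e^\eta}{1-\delta}\,\E_{\nu_i}w\le e^{\eta+2\delta}\,\E_{\nu_i}w\le e^{1/M}\,\E_{\nu_i}w.
\]
Thus every $g_i$ is $(m,M,k,2L)$-spread.

Choose $x_i\sim\nu_i$ independently. By Lemma~\ref{lem:counting} and (\ref{eq:beta}), with probability at least $2^{-k}$ the vertices $x_1,\ldots,x_d$ form a $K_d$ and also satisfy $\E_z\prod_ig_i(x_i,z)\ge1/2$. The product is at most $(2L)^d$, and it vanishes unless $z$ is adjacent to every $x_i$. On this event, therefore, the vertices $z\in Z$ that extend $x_1,\ldots,x_d$ to a $K_{d+1}$ have $\pi$-measure at least $\frac12(2L)^{-d}$. It follows that
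\[
\E_z\,h_\nu(z)\ge2^{-k-1}(2L)^{-d}\ge Q^{-O(1)}=n^{-o(1)}.
\]
But $\nu$ is admissible and $Z\subseteq Z_0$, so (\ref{eq:small}) gives $\E_z\,h_\nu(z)\le n^{-1/(4m)}$. This is a contradiction for large $n$.
\end{proof}

\section{Suspension of bipartite graphs with one side of bounded degree}

Here we prove Theorem~\ref{thm:susp}. Theorem~\ref{thm:k1ab} is the case $H=K_{a,b}$, in which every vertex of the part of size $b$ has degree $a$. The moment inequalities come from a weighted version of the dependent random choice argument for F\"uredi's theorem~\cite{Fur,AKS}, applied inside each neighborhood.

\begin{proof}[Proof of Theorem \ref{thm:susp}]
Let $H$ have parts $A$ and $B$, where every vertex of $B$ has degree at most $a$, and put $s=\max(|V(H)|,a)$. Let $G$ be an $\widehat H$-free graph on $n$ vertices. By Proposition~\ref{prop:main}, it suffices to show that $G$ is $(2,a,4s^{2a})$-bounded.

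Let $\mu=(\mu_1,\mu_2)$ have width $\Lambda\le n^{1/(8a)}$. Fix $v\in V$ and write $u(z)=u_{\mu,1}(v,z)$. Thus $u(z)=\mu_2(N(v)\cap N(z))$ for $z\in N(v)$, and $u(z)=0$ otherwise. Call a tuple in $N(v)^a$ \emph{poor} if its entries have fewer than $s$ common neighbors in $N(v)$.

Among any $s$ distinct vertices of $N(v)$, some $a$ form a poor tuple. Otherwise, map $A$ injectively into these vertices and embed the vertices of $B$ one at a time. At each step there are at least $s$ candidates in $N(v)$, and fewer than $s$ vertices have been used. This would give a copy of $H$ in $N(v)$.

Call $z$ \emph{large} if $u(z)\ge s^2\Lambda/n$. For a large $z$, choose $s$ vertices independently from $\mu_2$ conditioned on $N(v)\cap N(z)$. Any two of them coincide with probability at most $1/s^2$, so they are all distinct with probability at least $1/2$. By the previous paragraph and the union bound, the first $a$ of them form a poor tuple with probability at least $1/(2s^a)$. In other words,
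\[
u(z)^a\le2s^a\sum_{\substack{(y_1,\ldots,y_a)\text{ poor}\\ y_1,\ldots,y_a\in N(z)}}\mu_2(y_1)\cdots\mu_2(y_a).
\]
When we sum over the large $z$, each poor tuple is counted fewer than $s$ times. The remaining $z$ contribute at most $n(s^2\Lambda/n)^a\le s^{2a}n^{9/8-a}$ to $\sum_z u(z)^a$. As $a\ge2$, we conclude that
\[
\sum_{z\in V}u(z)^a\le2s^{a+1}\mu_2(N(v))^a+s^{2a}n^{\frac98-a}\le2s^{2a}\left(\mu_2(N(v))+n^{-\frac1{2a}}\right).
\]
Averaging over $v\sim\mu_1$ gives
\[
\sum_{z\in V}\E_{v\sim\mu_1}\big[u_{\mu,1}(v,z)^a\big]\le2s^{2a}\left(\beta_\mu+n^{-\frac1{2a}}\right)\le4s^{2a}.
\]
Finally, by the monotonicity of norms,
\[
h_\mu(z)^a\le h_\mu(z)^{a-2}\,\E_{v\sim\mu_1}\big[u_{\mu,1}(v,z)^2\big]\le\E_{v\sim\mu_1}\big[u_{\mu,1}(v,z)^a\big].
\]
This proves (\ref{eq:B1}), and (\ref{eq:B2}) for $i=1$. Exchanging $\mu_1$ and $\mu_2$ gives (\ref{eq:B2}) for $i=2$.
\end{proof}

\section{Complete multipartite graphs}

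In this section we prove Theorem~\ref{thm:cliques}. We first verify the moment inequalities, using the double counting of Erd\H os~\cite{Erd}.

\begin{lemma}\label{lem:multipartite}
Let $d\ge2$ and $1\le a_1\le\cdots\le a_{d+1}$, with $a_d\ge2$. Put $m=a_1\cdots a_d$ and $s=a_1+\cdots+a_d$. For sufficiently large $n$, every $K_{a_1,\ldots,a_{d+1}}$-free graph on $n$ vertices is $(d,m,2a_{d+1}+2s^2)$-bounded.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:multipartite}]
Let $\mu$ be admissible, of width $\Lambda$. In particular, $\Lambda\le n^{1/(2m)}$. Choose $x_{i,j}\sim\mu_i$ independently for $i\in[d]$ and $j\in[a_i]$. For $z\in V$, let $\mathcal E_z$ be the event that $x_{1,j_1},\ldots,x_{d,j_d},z$ form a $K_{d+1}$ for every choice of $j_1,\ldots,j_d$. Put $q=a_2\cdots a_d\ge2$. By Lemma~\ref{lem:convexity} and the monotonicity of norms,
\begin{equation}\label{eq:event}
\Pr(\mathcal E_z)\ge\Big(\E_{v\sim\mu_1}\big[u_{\mu,1}(v,z)^q\big]\Big)^{m/q}\ge h_\mu(z)^{m-2}\,\E_{v\sim\mu_1}\big[u_{\mu,1}(v,z)^2\big]\ge h_\mu(z)^m.
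\end{equation}

We now bound $S=\sum_z\Pr(\mathcal E_z)$, the expected number of events $\mathcal E_z$ that occur. If the $x_{i,j}$ are all distinct, then fewer than $a_{d+1}$ of these events occur, because the graph is $K_{a_1,\ldots,a_{d+1}}$-free. Moreover, none occurs unless $x_{1,1},\ldots,x_{d,1}$ form a $K_d$. So these outcomes contribute at most $a_{d+1}\beta_\mu$ to $S$.

If $\mathcal E_z$ occurs and the $x_{i,j}$ are not all distinct, then $x_{i,j}=x_{i,j'}$ for some $i$ and some $j<j'$, since vertices with different first indices are adjacent. The event that $x_{1,1},\ldots,x_{d,1},z$ form a $K_{d+1}$ has probability $h_\mu(z)$ and does not involve $x_{i,j'}$. Conditional on all the other variables, $x_{i,j'}=x_{i,j}$ has probability at most $\Lambda/n$. Hence
\[
S\le a_{d+1}\beta_\mu+\frac{s^2\Lambda}n\sum_{z\in V}h_\mu(z).
\]
By H\"older's inequality and (\ref{eq:event}), $\sum_zh_\mu(z)\le n^{1-1/m}S^{1/m}\le n^{1-1/m}(1+S)$. Therefore $S\le a_{d+1}\beta_\mu+s^2n^{-1/(2m)}(1+S)$, and for large $n$ this implies
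\[
S\le2a_{d+1}\beta_\mu+2s^2n^{-\frac1{2m}}.
\]
With (\ref{eq:event}), this proves (\ref{eq:B1}), and (\ref{eq:B2}) for $i=1$. The other values of $i$ follow by permuting $\mu_1,\ldots,\mu_d$, which changes neither $h_\mu$ nor the width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
We use induction on $r$. Put $d=r-1$ and $m=a_1\cdots a_d\ge2$. If $r=3$ then $d=2$, and if $a_1\ge2$ then $m\ge2^d>d$. In both cases the theorem follows from Lemma~\ref{lem:multipartite} and Proposition~\ref{prop:main}.

It remains to treat $r\ge4$ and $a_1=1$. Every neighborhood in a $K_{1,a_2,\ldots,a_r}$-free graph is $K_{a_2,\ldots,a_r}$-free, and so
\[
\ex(n,K_r,K_{1,a_2,\ldots,a_r})\le n\cdot\ex(n,K_{r-1},K_{a_2,\ldots,a_r}).
\]
Since $a_2\cdots a_{r-1}=m$, the induction hypothesis gives the required bound.
\end{proof}

\section{Concluding Remarks}

Our results do not lower the exponent $3-1/a$, and it remains open whether $\ex(n,K_3,K_{1,2,2})=O(n^{5/2-\epsilon})$ for some $\epsilon>0$. The power $1/3$ of the logarithm comes from (\ref{eq:budget}). To save a factor $Q$ we make $O(\log Q)$ increments, each of which multiplies the width by at most $L^{O(k)}=\exp(O(\log^2Q))$.

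Two cases of the results in~\cite{MM} on complete bipartite graphs and even cycles are not improved here. The first is $K_{1,1,b}$, which for $b=2$ is equivalent to the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RS}. It corresponds to $m=1$, whereas Lemma~\ref{lem:sifting} needs $m\ge2$. The second is the bound $\ex(n,K_3,\widehat C_{2k})=o(n^{2+1/k})$ for $k\ge3$, where the exponent corresponds to $m=k/(k-1)<2$. It would be interesting to obtain a comparable saving for these wheels.

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.}, 12:477--494, 2003.

\bibitem{AS}
N.~Alon and C.~Shikhelman.
Many $T$ copies in $H$-free graphs.
\emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BJL}
J.~Balogh, S.~Jiang and H.~Luo.
On the maximum number of $r$-cliques in graphs free of complete $r$-partite subgraphs.
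\emph{Discrete Math.}, 348(8), 2025.

\bibitem{CG}
A.~Calbet and R.~Goenka.
The maximum number of triangles in $K_{1,s,t}$-free graphs.
arXiv:2508.10611, 2025.

\bibitem{Erd}
P.~Erd\H os.
On extremal problems of graphs and generalized graphs.
\emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FHHK}
Y.~Filmus, H.~Hatami, K.~Hosseini and E.~Kelman.
Sparse graph counting and Kelley--Meka bounds for binary systems.
In \emph{Proceedings of FOCS}, 2024.

\bibitem{Fox}
J.~Fox.
A new proof of the graph removal lemma.
\emph{Ann. of Math.}, 174:561--579, 2011.

\bibitem{Fur}
Z.~F\"uredi.
On a Tur\'an type problem of Erd\H os.
\emph{Combinatorica}, 11:75--79, 1991.

\bibitem{Goe}
R.~Goenka.
On the number of triangles in $K_{1,2,2}$-free graphs.
arXiv:2611.35378, 2026.

\bibitem{KLM}
Z.~Kelley, S.~Lovett and R.~Meka.
Explicit separations between randomized and deterministic number-on-forehead communication.
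In \emph{Proceedings of STOC}, 2024.

\bibitem{KL}
Z.~Kelley and X.~Lyu.
More efficient sifting for grid norms, and applications to multiparty communication complexity.
Preprint, 2025.

\bibitem{KM}
Z.~Kelley and R.~Meka.
Strong bounds for 3-progressions.
In \emph{Proceedings of FOCS}, 2023.

\bibitem{KST}
T.~K\H ov\'ari, V.~T.~S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{MM}
D.~Mubayi and S.~Mukherjee.
Triangles in graphs without bipartite suspensions.
\emph{Discrete Math.}, 346, 2023.

\bibitem{RS}
I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945, 1978.

\end{thebibliography}

\end{document}
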